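\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dft}[thm]{Definition}

\newcommand{\hS}{\widehat{\mathcal{S}}_p}
\newcommand{\hB}{\widehat{\mathcal{B}}_p}
\newcommand{\X}{\mathcal{X}_p}
\newcommand{\ov}{\overline}

\begin{document}

\title[Fixed point sets of distinguished collections]{A short proof of the fixed point theorem for distinguished collections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\begin{abstract}
We give a short proof of the theorem of Maginnis and Onofrei which describes the fixed points of a subgroup of order $p$ on the complex of distinguished $p$-subgroups, in a group of parabolic characteristic $p$. The proof uses three poset maps, and a single contraction applies to all of their fibers.
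\end{abstract}

\section{Introduction}

A $p$-subgroup of a finite group $G$ is distinguished if its center contains a $p$-central element of $G$. These subgroups form a poset $\hS(G)$, whose fixed point sets govern the vertices of the summands of the associated Lefschetz module.

\medskip
Let $G$ have parabolic characteristic $p$, let $T$ be a noncentral subgroup of order $p$, and put $C=C_G(T)$ and $\ov{C}=C/O_p(C)$. Maginnis and Onofrei \cite[Thm.~4.12]{mo07} proved that if $C$ does not have characteristic $p$ and $\ov{C}$ has parabolic characteristic $p$, then $\hS(G)^T$ and $\hS(\ov{C})$ are $N_G(T)$-homotopy equivalent. Their proof combines nine homotopy equivalences. It uses radical closures, a result of Grodal, and an auxiliary collection which reconciles the $p$-central elements of $G$ with those of $\ov{C}$. In \cite[Thm.~3.6]{mo11} they adapted the same chain to arbitrary $p$-subgroups $T$, and to further sections of the centralizer which are not considered here. We know of no other proof.

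\medskip
We compare both posets with the collection $\X(C)$ of those $p$-subgroups of $C$ whose centralizer in $C$ has characteristic $p$. This collection is a group-theoretic analogue of Henke's subcentric subgroups of a fusion system \cite{he19}. Its definition does not mention $p$-central elements, and it is large enough to receive a map from each side:
$$\hS(G)^T \;\hookleftarrow\; \hS(G)_{\geq T} \;\longrightarrow\; \X(C) \;\longleftarrow\; \hS(\ov{C}).$$
The second map sends $P$ to $C_P(T)$, and the third takes full preimages. Every fiber of these three maps consists of the distinguished overgroups of one subgroup, in $G$ or in $\ov{C}$, and one argument contracts them all. This is the whole proof. It works for any $p$-subgroup $T$, and it quotes only the equivariant fiber theorem, the homotopy between comparable poset maps, and Thompson's $A\times B$ lemma.

\medskip
Section $2$ fixes the notation and states the quoted results. Section $3$ introduces $\X$ and gives the contraction. The theorem is proved in Section $4$. Section $5$, which is not needed for the theorem, translates it to radical subgroups and gives an example.

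\section{Notation, terminology and standard results}

All groups and posets are finite, and $p$ is a fixed prime.

\medskip
Let $H$ be a group and $O_p(H)$ its largest normal $p$-subgroup. A $p$-subgroup $V$ is {\it self-centralizing} in $H$ if $C_H(V)\leq V$. We say that $H$ has {\it characteristic} $p$ if $O_p(H)$ is self-centralizing. It has {\it parabolic characteristic} $p$ if the normalizer of a nontrivial $p$-subgroup has characteristic $p$ whenever this normalizer contains a Sylow $p$-subgroup of $H$.

\medskip
The {\it $p$-central} elements of $H$ are the elements of order $p$ in the centers of its Sylow $p$-subgroups. A $p$-subgroup $P$ is {\it distinguished} if $Z(P)$ contains one of them. We write $\hS(H)$ for the set of distinguished subgroups, ordered by inclusion.

\begin{ntn}
If $\mathcal{C}$ is a poset of subgroups of $H$ and $Q\leq H$, then $\mathcal{C}^Q$, $\mathcal{C}_{\geq Q}$ and $\mathcal{C}_{>Q}$ consist of the members of $\mathcal{C}$ which, respectively, are normalized by $Q$, contain $Q$, and properly contain $Q$. We do not require $Q\in\mathcal{C}$. Topological terms applied to a poset refer to its order complex.
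\end{ntn}

\begin{thm}\label{standard}
Let a group $A$ act on posets $\mathcal{C}$ and $\mathcal{D}$, and let $f,g:\mathcal{C}\to\mathcal{D}$ be $A$-equivariant poset maps.
\begin{itemize}
\item[(1)] \cite[1.3]{qu78}, \cite[Sect.~1]{tw91} If $f(x)\leq g(x)$ for all $x\in\mathcal{C}$, then $f$ and $g$ are $A$-homotopic.
\item[(2)] \cite[Thm.~1]{tw91} Suppose that for every $y\in\mathcal{D}$, with stabilizer $A_y$, the poset $\{x\in\mathcal{C}\mid f(x)\geq y\}$ is $A_y$-contractible. Then $f$ is an $A$-homotopy equivalence.
\end{itemize}
\end{thm}

We call the poset in (2) the {\it fiber} of $f$ over $y$.

\begin{lem}[Thompson, see {\cite[Thm.~5.3.4]{go68}}]\label{thompson}
Let $A\times B$ act on a $p$-group $V$, where $A$ is a $p'$-group and $B$ is a $p$-group. If $A$ centralizes $C_V(B)$, then $A$ centralizes $V$.
\end{lem}

\section{Distinguished overgroups of $p$-subgroups}

\begin{dft}
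Let $\X(H)$ be the poset of all $p$-subgroups $Q\leq H$, possibly trivial, such that $C_H(Q)$ has characteristic $p$. For any $p$-subgroup $Q$ of $H$ put
$$Q^+=Q\cdot O_p(C_H(Q)).$$
This is a $p$-group, invariant under every automorphism of $H$ that leaves $Q$ invariant. In particular it is normalized by $N_H(Q)$.
\end{dft}

The first lemma is standard local group theory; compare \cite{so74} and \cite[Prop.~3.5(a)]{mo07}. We include its proof.

\begin{lem}\label{local}
Let $Q$ be a $p$-subgroup of $H$.
\begin{itemize}
\item[(a)] $Q\in\X(H)$ if and only if $QC_H(Q)$ normalizes some self-centralizing $p$-subgroup of $H$. In that case $Q^+$ is self-centralizing.
\item[(b)] If $Q\in\X(H)$, then every $p$-subgroup containing $Q$ lies in $\X(H)$.
\item[(c)] If $H$ has parabolic characteristic $p$ and $Q$ contains a $p$-central element, then $Q\in\X(H)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Put $D=C_H(Q)$, so that $C_H(Q^+)=C_D(O_p(D))$. If $D$ has characteristic $p$, then $Q^+$ is self-centralizing, and $QD$ normalizes it.

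Conversely, let $QD$ normalize a self-centralizing $p$-subgroup $V$. Then $C_V(Q)$ is a normal $p$-subgroup of $D$, so it lies in $O_p(D)$. Thus a $p'$-element $x\in C_D(O_p(D))$ centralizes $C_V(Q)$. By Lemma \ref{thompson}, applied to $\langle x\rangle\times Q$, it centralizes $V$. Hence $x\in V$ and $x=1$. So $C_D(O_p(D))$ is a $p$-group. Being normal in $D$, it lies in $O_p(D)$.

\smallskip
(b) Let $P$ be a $p$-subgroup containing $Q$. Since $Q$ is subnormal in $P$, we may assume that $Q\trianglelefteq P$. Then $PC_H(P)\leq N_H(Q)$ normalizes $Q^+$, and (a) applies.

\smallskip
(c) Let $z\in Q$ be $p$-central. The group $M=N_H(\langle z\rangle)$ has characteristic $p$. As $z\in O_p(M)$, we have $C_H(O_p(M))=C_M(O_p(M))\leq O_p(M)$. Since $C_H(z)\leq M$, part (a) gives $\langle z\rangle\in\X(H)$. Now use (b).
\end{proof}

The next result is the only contraction needed for the theorem. The string of maps in its proof is of the kind introduced by Quillen \cite{qu78} and Bouc \cite{bo84}, and used throughout \cite{mo07}.

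\begin{prop}\label{contraction}
Let $K$ be a normal $p$-subgroup of $H$ which does not contain the center of any Sylow $p$-subgroup of $H$, and write bars for images in $\ov{H}=H/K$. Let $Q\in\X(H)$. Then $\hS(\ov{H})_{\geq\ov{Q}}$ is $A$-contractible, for any group $A$ acting on $H$ by automorphisms and leaving $K$ and $Q$ invariant.
\end{prop}

\begin{proof}
By Lemma \ref{local}(b) we may replace $Q$ by $QK$, and so assume that $K\leq Q$. Then $N_{\ov{H}}(\ov{Q})=\ov{N_H(Q)}$ normalizes the $A$-invariant $p$-group $V=\ov{Q^+}$.

Every $p$-subgroup of $\ov{H}$ containing $V$ is distinguished. Indeed, it has the form $\ov{R}$ with $Q^+\leq R\leq S$ for some Sylow $p$-subgroup $S$ of $H$. By Lemma \ref{local}(a), $Z(S)\leq C_H(Q^+)\leq R$. Thus $\ov{Z(S)}$ is a nontrivial subgroup of $\ov{R}$ which is central in the Sylow $p$-subgroup $\ov{S}$ of $\ov{H}$.

If $P\in\hS(\ov{H})_{\geq\ov{Q}}$, then $N_P(\ov{Q})$ is also distinguished, because its center contains $Z(P)$. Therefore all four terms of
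$$P\;\geq\; N_P(\ov{Q})\;\leq\; N_P(\ov{Q})\,V\;\geq\; V$$
lie in $\hS(\ov{H})_{\geq\ov{Q}}$. Each is an order-preserving, $A$-equivariant function of $P$. By Theorem \ref{standard}(1), the identity is $A$-homotopic to a constant map.
\end{proof}

\section{Fixed point sets}

\begin{ntn}\label{setup}
In this section $G$ is a group of parabolic characteristic $p$ and of order divisible by $p$, and $T$ is any $p$-subgroup of $G$. Put $C=C_G(T)$, $O=O_p(C)$ and $\ov{C}=C/O$. The group $N_G(T)$ acts on $G$, $C$ and $\ov{C}$ by conjugation.
\end{ntn}

For a $p$-subgroup $Q\leq C$ we have $C_C(Q)=C_G(TQ)$, and hence
\begin{equation}\label{transfer}
Q\in\X(C)\quad\Longleftrightarrow\quad TQ\in\X(G). \tag{$*$}
\end{equation}

\begin{prop}\label{left}
The inclusion $\hS(G)_{\geq T}\hookrightarrow\hS(G)^T$ and the map $\hS(G)_{\geq T}\to\X(C)$ given by $P\mapsto C_P(T)$ are $N_G(T)$-homotopy equivalences.
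\end{prop}

\begin{proof}
If $P\in\hS(G)_{\geq T}$, then $C_P(T)$ contains $Z(P)$, and with it a $p$-central element of $G$. So $C_P(T)\in\X(C)$ by Lemma \ref{local}(c) and \eqref{transfer}, and the second map is well defined.

For either map, the fiber over a member $Q$ of the target is $\hS(G)_{\geq TQ}$. In both cases $TQ\in\X(G)$: this follows from Lemma \ref{local}(c) when $Q\in\hS(G)^T$, and from \eqref{transfer} when $Q\in\X(C)$. By Proposition \ref{contraction} with $H=G$ and $K=1$, the fiber is $(N_G(T)\cap N_G(Q))$-contractible. Theorem \ref{standard}(2) finishes the proof.
\end{proof}

\begin{prop}\label{right}
Suppose that $C$ does not have characteristic $p$ and that $\ov{C}$ has parabolic characteristic $p$. Then taking full preimages in $C$ is an $N_G(T)$-homotopy equivalence $\hS(\ov{C})\to\X(C)$.
\end{prop}

\begin{proof}
Let $R$ be the full preimage of $\ov{R}\in\hS(\ov{C})$. By Lemma \ref{local}(c) and (a), the group $(\ov{R})^+$ is self-centralizing in $\ov{C}$. Its full preimage is then a self-centralizing $p$-subgroup of $C$, normalized by $N_C(R)$. So $R\in\X(C)$ by Lemma \ref{local}(a), and the map is well defined.

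The fiber over $Q\in\X(C)$ is $\hS(\ov{C})_{\geq\ov{Q}}$. The result will follow from Theorem \ref{standard}(2) and Proposition \ref{contraction}, with $H=C$ and $K=O$, once we know that $Z(S_C)\not\leq O$ for each Sylow $p$-subgroup $S_C$ of $C$.

This is the observation behind \cite[Lemma 4.5]{mo07}. Choose a Sylow $p$-subgroup $S$ of $G$ containing $TS_C$. Then $Z(S)\leq S\cap C=S_C$, so $Z(S)\leq Z(S_C)$. If $Z(S_C)\leq O$, then $O$ contains a $p$-central element of $G$, and $O\in\X(C)$ by Lemma \ref{local}(c) and \eqref{transfer}. The group $O^+$, formed in $C$, is then a self-centralizing normal $p$-subgroup of $C$. It must equal $O$, so $C$ has characteristic $p$, a contradiction.
\end{proof}

The main theorem follows. The case of a noncentral subgroup $T$ of order $p$ is \cite[Thm.~4.12]{mo07}.

\begin{thm}\label{main}
Let $G$ be a finite group of parabolic characteristic $p$, where $p$ divides $|G|$. Let $T$ be a $p$-subgroup of $G$ and $C=C_G(T)$. Suppose that $C$ does not have characteristic $p$ and that $\ov{C}=C/O_p(C)$ has parabolic characteristic $p$. Then there is an $N_G(T)$-equivariant homotopy equivalence
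$$\hS(G)^T\simeq\hS(\ov{C}).$$
\end{thm}

\begin{proof}
By Propositions \ref{left} and \ref{right}, both posets are $N_G(T)$-homotopy equivalent to $\X(C)$.
\end{proof}

\begin{rem}
Proposition \ref{left} assumes nothing about $C$. If $C$ has characteristic $p$, then the trivial subgroup is the least element of $\X(C)$, so $\hS(G)^T$ is $N_G(T)$-contractible. By Lemma \ref{local}(c), this includes the case where $T$ contains a $p$-central element. Thus the contractibility statements of \cite[Rem.~3.10, Prop.~4.6]{mo07} for $\hS(G)^T$ are recovered as well.
\end{rem}

\section{Radical subgroups and an example}

The applications to sporadic groups in \cite[Sect.~5]{mo07} use the smaller poset $\hB(H)$ of distinguished subgroups $P$ which are {\it $p$-radical}, meaning that $P=O_p(N_H(P))$. For completeness we recall how to pass to this poset. The argument is Bouc's \cite{bo84}, as adapted in \cite[Prop.~3.7]{mo07}.

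\begin{prop}\label{radical}
Let $H$ have parabolic characteristic $p$, and let $A$ act on $H$ by automorphisms. The inclusion $\hB(H)\hookrightarrow\hS(H)$ is an $A$-homotopy equivalence. Consequently, under the hypotheses of Theorem \ref{main}, the posets $\hB(G)^T$ and $\hB(\ov{C})$ are $N_G(T)$-homotopy equivalent.
\end{prop}

\begin{proof}
Delete the nonradical members of $\hS(H)$ one $A$-orbit at a time, smaller subgroups first. At each step, consider the inclusion of the new poset in the old one. The fiber over a retained member is a cone on that member, and the fiber over a deleted member $P$ is $\hS(H)_{>P}$.

Put $V=O_p(N_H(P))$. Then $V>P$ and $V\geq P^+$, so $V$ is self-centralizing by Lemma \ref{local}. As in Proposition \ref{contraction}, every $p$-overgroup of $V$ is distinguished. For $R\in\hS(H)_{>P}$, the group $N_R(P)$ is distinguished and properly contains $P$. Hence $R\geq N_R(P)\leq N_R(P)V\geq V$ is an $A_P$-contraction of the fiber, and Theorem \ref{standard}(2) applies at every step.

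For the last assertion, apply this to $G$ acting on itself and take $T$-fixed points. Then apply it to $N_G(T)$ acting on $\ov{C}$, and use Theorem \ref{main}.
\end{proof}

\medskip
\noindent{\it The symmetric group $S_5$ and $p=2$}\\
The $2$-local subgroups of $G=S_5$ containing a Sylow $2$-subgroup are of type $D_8$ or $S_4$, so $G$ has parabolic characteristic $2$. For $T=\langle(1\,2)\rangle$ we have $C\cong 2\times S_3$ and $\ov{C}\cong S_3$, and the hypotheses of Theorem \ref{main} hold. The fixed point set therefore has the homotopy type of $\widehat{\mathcal{S}}_2(S_3)$, which is three points.

This can be checked by hand. The poset $\widehat{\mathcal{B}}_2(G)$ consists of the normal four-groups of the five point stabilizers, together with the fifteen Sylow $2$-subgroups. Each Sylow $2$-subgroup contains exactly one of these four-groups. So the poset retracts equivariantly onto a copy of $\{1,\dots,5\}$, in which $T$ fixes three points.

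\end{document}
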